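\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vj}{\mathbf j}
\newcommand{\vv}{\mathbf v}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newtheorem{result}{Result}

\begin{document}
\title{Weakly nonlocal granular media: the Coulomb-Mohr criterion as the
exact limit of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weakly nonlocal thermodynamics gives a granular equilibrium stress without a
balance of substructural interactions, and an envelope of its Mohr circles has
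been interpreted as the limit of stability. We solve the entropy inequality of
this theory in general and prove that such an envelope always lies in the
unstable region. We then construct, at finite deformation and for every
friction angle and cohesion, materials that are unstable exactly when the three
dimensional Coulomb-Mohr criterion is violated. Their shear bands can come
arbitrarily close to Coulomb's angle, which itself can occur only in degenerate
failure.
\end{abstract}

\section{Introduction}

In the theory of Goodman and Cowin \cite{GC} a granular medium has density
$\rho=\nu\gamma$, where $\gamma$ is the density of the grains and the volume
distribution function $\nu$ obeys a balance of substructural interactions.
V\'an \cite{Van} removed this balance. Assuming $\dot\gamma=0$, he found a
particular solution of the entropy inequality, with specific entropy
\be
s=s_e(\nu,\gamma)-\frac{\vv^2}{2}-\alpha(\nu,\gamma)\frac{(\nabla\gamma)^2}{2}.
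\label{van}
\ee
He argued that the Mohr circles of the resulting equilibrium pressure have a
straight envelope, and stated that this line divides the stable states from the
unstable ones.

Let $p_1\ge p_2\ge p_3$ be the principal pressures and $\ve_1,\ve_2,\ve_3$ the
principal axes. The Coulomb-Mohr criterion with friction angle
$0<\phi<90^\circ$ and cohesion $c\ge0$ is
\be
\Phi:=(p_1+p_t)-K(p_3+p_t)\le0,\qquad
K=\frac{1+\sin\phi}{1-\sin\phi},\quad p_t=c\cot\phi .
\label{CM}
\ee
It describes a pyramid with six faces. The normals of the associated slip
planes, $\ve_1\pm\sqrt K\ve_3$, make \emph{Coulomb's angle} $45^\circ+\phi/2$
with $\ve_1$. To our knowledge (\ref{CM}) has not been obtained exactly, for
arbitrary $\phi$, as the stability limit of a thermodynamic potential. Granular
elasticity gives the Drucker-Prager cone at small strain \cite{JL}, but only
approximates the pyramid \cite{Jiang}. The ellipticity domain of the Blatz-Ko
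material \cite{KS} amounts to (\ref{CM}) with the single angle $\phi=60^\circ$.

In this paper we find all objective materials that the Second Law allows in the
state space of \cite{Van}, also with further scalars carried by the grains
(Result 1). In none of them can an envelope of the Mohr circles be the limit of
stability (Result 2). Nevertheless (\ref{CM}) can be the exact limit, for every
$\phi$ and $c$. This holds in the original state space, where the stresses are
triaxial, with an arbitrary compression law (Result 3). With three scalars it
holds for general stresses, and the material fails in inclined shear bands
(Result 4). As in \cite{Van}, the processes are isothermal and $\circ$ denotes
the tensorial product.

\section{Weakly nonlocal fluids with material labels}

Our \emph{basic state space} consists of $\nu$, the velocity $\vv$, and $N\ge1$
\emph{labels} $\gamma^1,\dots,\gamma^N$. These are scalar properties carried by
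the grains, and the solid density $\gamma>0$ is a given function of them. The
case of \cite{Van} is $N=1$, $\gamma^1=\gamma$. The \emph{constitutive state
space} adds the first gradients. We write $\vg^r=\nabla\gamma^r$, and $\bD$ for
the symmetric part of $\nabla\vv$. The balances are
\be
\dot\gamma^r=0,\qquad \dot\nu+\nu\nabla\cdot\vv=0,\qquad
\rho\dot\vv+\nabla\cdot\bP=\rho\mathbf f ,
\label{bal}
\ee
with a symmetric pressure tensor $\bP$ and an arbitrary body force $\mathbf f$.
The Second Law requires that in every process
\[
\sigma_s:=\rho\dot s+\nabla\cdot\vj_s+\rho\mathbf f\cdot\vv\ge0 .
\]
Define the energy density $W$ and the extra entropy current $\vj_1$ by
\[
\rho s=-\rho\vv^2/2-W,\qquad \vj_s=-\bP\vv+\vj_1 .
\]
We assume that $W$, $\vj_1$ and $\bP$ are smooth and \emph{objective}: they
depend on the velocity only through $\bD$, and they transform as a scalar, a
vector and a tensor under all orthogonal transformations. In deriving necessary
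conditions we take them to be defined for all values of the gradients. The
sufficiency of the conditions will hold on any open set of states.

By (\ref{bal}),
\be
\sigma_s=\nabla\cdot\vj_1-\bP:\bD-\dot W-W\tr\bD,
\label{prod}
\ee
\[
\dot g^r_i=-g^r_j\partial_iv_j,\qquad
(\partial_i\nu)^{\textstyle\cdot}
=-\partial_i(\nu\tr\bD)-\partial_j\nu\,\partial_iv_j .
\]
Every velocity field belongs to a process with a suitable $\mathbf f$. Hence,
at a given state, $\dot\bD$, $\nabla\bD$ and the second gradients of $\nu$ and
$\gamma^r$ are arbitrary. For $\nabla\bD$ this follows from
$\partial_i\partial_jv_k=\partial_iD_{jk}+\partial_jD_{ik}-\partial_kD_{ij}$.
Since (\ref{prod}) is affine in these quantities, their coefficients vanish.

The coefficient of $\dot\bD$ shows that $W$ is independent of $\bD$. With
$\vh=\partial_{\nabla\nu}W$, the coefficient of $\nabla\bD$ gives
\[
\vj_1=\vj_0-\nu\vh\tr\bD,
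\]
where $\vj_0$ is independent of $\bD$. The second gradients of the scalars now
occur only in $\nabla\cdot\vj_0-\nu\tr\bD\,\nabla\cdot\vh$. As $\bD$ is
arbitrary, they drop out of each of the two divergences.

Let $\mathbf y$ be $\vj_0$ or $\vh$, and let $\mathbf n$ be a unit vector. Take
second gradients proportional to $\mathbf n\circ\mathbf n$. It follows that
$\mathbf y\cdot\mathbf n$ does not change when multiples of $\mathbf n$ are
added to $\nabla\nu,\vg^1,\dots,\vg^N$. The reflection
$\bI-2\mathbf n\circ\mathbf n$ acts on these vectors by such additions, and by
objectivity it changes the sign of $\mathbf y\cdot\mathbf n$. Therefore
$\vj_0=\vh=\mathbf 0$. What remains of (\ref{prod}) is
$\sigma_s=-(\bP-\bP_e):\bD$, where
\be
\bP_e=(\nu\partial_\nu W-W)\bI+\sum_r\vg^r\circ\partial_{\vg^r}W .
\label{Pe}
\ee
This tensor is symmetric because $W$ is invariant under rotations. The same
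calculation proves the converse, so we have the following.

\begin{result}
The Second Law holds if and only if $W=W(\nu,\gamma^r,\vg^r)$,
$\vj_1=\mathbf 0$ and $(\bP-\bP_e):\bD\le0$. In particular $\bP=\bP_e$ when
$\bD=\mathbf 0$.
\end{result}

Thus the absence of $\nabla\nu$ from (\ref{van}) and the vanishing of $\vj_1$,
both chosen in \cite{Van}, are necessary, while the quadratic form is not. (The
final formula for $\bP_e$ in \cite{Van} has the opposite sign of the dyadic
term. The sign in (\ref{Pe}) agrees with the dissipation inequality given
there.)

To study stability we consider the \emph{ideal equations}, with $\bP=\bP_e$. By
(\ref{bal}), a deformation with gradient $\bF$ carries the state
$z=(\nu,\gamma^r,\vg^r)$ into
$z_{\bF}=(\nu/\det\bF,\gamma^r,\bF^{-T}\vg^r)$. The energy of an initial unit
volume becomes $E(\bF)=\det\bF\;W(z_{\bF})$, and (\ref{Pe}) gives
\[
E'(\bF)[\bL]=-\det\bF\;\bP_e(z_{\bF}):(\bL\bF^{-1}).
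\]
Let $\bP'[\bL]$ be the derivative of $\bP_e(z_{\bF})$ at $\bF=\bI$ in the
direction $\bL$. A second differentiation yields
\begin{multline}
E''(\bI)[\va'\circ\vb',\va\circ\vb]=-\va\cdot\bP'[\va'\circ\vb']\vb\\
-(\va\cdot\bP_e\vb)(\va'\cdot\vb')+(\va\cdot\bP_e\vb')(\va'\cdot\vb).
\label{E2}
\end{multline}
For $\vb'=\vb$ the last two terms cancel. Hence the map
$\va\mapsto-\bP'[\va\circ\vb]\vb$ is symmetric, and its quadratic form is
\be
Q_z(\va,\vb):=E''(\bI)[\va\circ\vb,\va\circ\vb]
=-\va\cdot\bP'[\va\circ\vb]\vb .
\label{Q}
\ee
In the principal part of the linearized ideal equations, with coefficients
frozen at $z$, a plane wave with amplitude $\va$, unit normal $\vb$ and speed
$V$ satisfies $\rho V^2\va=-\bP'[\va\circ\vb]\vb$.

We call $z$ \emph{unstable} if $Q_z(\va,\vb)<0$ for some $\va,\vb$. Then some
waves grow at a rate proportional to their wave number, and the linearized
problem is ill posed in the sense of Hadamard. A material will be called an
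\emph{exact Coulomb-Mohr material} if its unstable states are precisely those
where $\bP_e$ has $\Phi>0$.

\section{Envelopes of Mohr circles}

Suppose that the equilibrium Mohr circles of all states near $z$ lie under an
envelope and that the circle of $z$ touches it. In terms of principal pressures
this means
\be
p_1\le H(p_3)\ \text{ near } z,\qquad p_1=H(p_3)>p_3\ \text{ at } z,
\label{env}
\ee
where $H$ is a differentiable function with $H'>0$. For a straight envelope $H$
is affine. In general we put $K=H'(p_3)$ at $z$.

Keep the principal axes of $z$ fixed. For $\bF$ near $\bI$,
\[
\ve_1\cdot\bP_e(z_{\bF})\ve_1\le H\bigl(\ve_3\cdot\bP_e(z_{\bF})\ve_3\bigr),
\]
with equality at $\bF=\bI$. So the first derivatives of the two sides agree.
With $\va_C=\ve_1-\sqrt K\ve_3$ and $\vb_C=\ve_1+\sqrt K\ve_3$, the symmetry of
$\bP'[\bL]$ turns this into
\be
\va_C\cdot\bP'[\bL]\vb_C=0\quad\text{for all }\bL .
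\label{stat}
\ee
In particular $Q_z(\va_C,\vb_C)=0$. We have $\va_C\cdot\vb_C=1-K$ and
$\va_C\cdot\bP_e\vb_C=p_1-Kp_3$. Therefore (\ref{E2}) and (\ref{stat}) give
\begin{align*}
Q_z(\va_C,\vb_C+t\vb')
&=2t\,\vb'\cdot\bigl[(1-K)\bP_e\va_C-(p_1-Kp_3)\va_C\bigr]+O(t^2)\\
&=2t\,(p_1-p_3)\,\vb'\cdot(\sqrt K\ve_3-K\ve_1)+O(t^2).
\end{align*}
For $\vb'=\ve_1$ and small $t>0$ this is negative. So \emph{(\ref{stat}) and
$p_1>p_3$ imply instability}. Since instability is an open condition, all
neighbouring states are unstable too.

The same argument restricts the failure plane of an exact Coulomb-Mohr
material. Let $z$ have $\Phi=0$ and distinct principal pressures. Suppose that
it fails on a Coulomb plane, say $Q_z(\va,\vb_C)=0$ with $\va\ne\mathbf0$.
Because $Q_z\ge0$, this forces $\bP'[\va\circ\vb_C]\vb_C=\mathbf 0$.

The function $\varphi(\bF)=\Phi(\bP_e(z_{\bF}))$ is smooth near $\bI$, with
differential $\va_C\cdot\bP'[\bL]\vb_C$. This differential vanishes at
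$\bL=\va\circ\vb_C$. It does not vanish identically, since $z$ is not unstable.
Now the function
\[
E''(\bF)[\va\circ\vb_C,\va\circ\vb_C]=\det\bF\;Q_{z_{\bF}}(\va,\bF^{-T}\vb_C)
\]
is nonnegative where $\varphi\le0$ and is zero at $\bI$. Its differential at
$\bI$ is therefore a multiple of that of $\varphi$, and consequently
\be
\frac{d^3}{dt^3}E(\bI+t\va\circ\vb_C)\Big|_{t=0}=0 .
\label{deg}
\ee
We call such a failure \emph{degenerate}: the stiffness of the failing mode is
stationary along that mode, instead of passing through zero at a nonzero rate.

\begin{result}
In every material of Result 1, a state satisfying (\ref{env}) lies in the
interior of the unstable region. In an exact Coulomb-Mohr material, at a state
with $\Phi=0$ and distinct principal pressures, failure on a Coulomb plane is
necessarily degenerate.
\end{result}

For example, $W=\nu f(\nu|\nabla\gamma|^{K-1})+p_t$ with $f'>0$ has $\Phi=0$
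identically for $\nabla\gamma\neq\mathbf0$, so all these states are unstable.
More generally, with stability understood dynamically, one line cannot play
both of the roles assigned to it in \cite{Van}. A limit of stability has to be
crossed by the equilibrium stresses.

\section{Exact Coulomb-Mohr materials with one label}

Let $N=1$, $\vg=\nabla\gamma$ and $q=|\vg|$. For $\bF=\bI+t\va\circ\vb$ the
pair $(\nu,\vg)$ changes by $-t\zeta/(1+t\va\cdot\vb)$, where
$\zeta=(\nu\,\va\cdot\vb,\,(\va\cdot\vg)\vb)$. Expanding $E$ in $t$ gives
\[
Q_z(\va,\vb)=W''[\zeta,\zeta],
\]
where $W''$ is the Hessian in $(\nu,\vg)$. If $\vg\neq\mathbf 0$ and $\vb$ is
not parallel to $\vg$, then $\va\cdot\vb$ and $\va\cdot\vg$ can be chosen
independently, so the vectors $\zeta$ are dense in $\mathbb R^4$. Hence a state
with $\vg\ne\mathbf 0$ is unstable if and only if $W''$ has a negative
eigenvalue. Dynamic and thermodynamic stability coincide.

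Where $W''$ is positive definite, the nonlinear equations are well posed as
well. Since $\vg$ is a gradient,
\[
\nabla\cdot\bP_e=\nu\nabla\partial_\nu W
+\vg\,(\nabla\cdot\partial_{\vg}W-\partial_\gamma W).
\]
Put $U=(\nu,\vg)$, and define $4\times3$ matrices $C_i$ by
$C_i\va=(\nu a_i,(\vg\cdot\va)\hat\ve_i)$, where $\hat\ve_i$ is the $i$th
coordinate vector. The ideal equations with $\mathbf f=\mathbf 0$ become
\[
\dot\gamma=0,\qquad W''\dot U+\sum_iW''C_i\,\partial_i\vv=0,\qquad
\rho\dot\vv+\sum_iC_i^TW''\partial_iU=\mathbf r(\gamma,U),
\]
where the terms containing $\nabla\gamma=\vg$ are collected in $\mathbf r$.
This system is symmetric hyperbolic. For smooth periodic data with $W''>0$ it
therefore has a unique smooth solution for a short time \cite{Kato,Majda}. The
relation $\vg=\nabla\gamma$ persists, because both sides solve the same linear
transport equation.

Now prescribe any smooth \emph{compression law} $p_0(x)$ with $p_0>0$ and
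$p_0'>0$, and let $W_0$ solve $xW_0'-W_0=p_0$. Then $W_0''=p_0'/x>0$. Define
\be
W=\Gamma(q)\,W_0\!\left(\frac{\nu}{\Gamma(q)}\right)+p_t,\qquad
\Gamma(q)=\left(1+\frac{2-K}{K}q^2\right)^{\frac{K-1}{K-2}},
\label{W1}
\ee
for all $q$ with $Z:=K+(2-K)q^2>0$. For $K=2$ take $\Gamma=e^{-q^2/2}$. This
range contains $[0,1]$ and some $q>1$, and the unit of $q$ is a free material
parameter. Differentiation gives
\[
\frac{\Gamma'}{\Gamma}=-\frac{2(K-1)q}{Z},\qquad
\frac{\Gamma''}{\Gamma}=\frac{2K(K-1)(q^2-1)}{Z^2}.
\]
With $x=\nu/\Gamma$, formula (\ref{Pe}) yields $p_2=p_3=\Gamma p_0(x)-p_t$ and
$p_1-p_3=-q\Gamma'p_0(x)$. Therefore
\be
\Phi=K(K-1)\,\Gamma p_0(x)\,\frac{q^2-1}{Z}.
\label{Phi1}
\ee
On the other hand, for $\zeta=(\zeta_0,\boldsymbol\zeta)$,
\[
W''[\zeta,\zeta]=\frac{W_0''(x)}{\Gamma}
\bigl(\zeta_0-x\,\partial_{\vg}\Gamma\cdot\boldsymbol\zeta\bigr)^2
-p_0(x)\,\partial^2_{\vg}\Gamma[\boldsymbol\zeta,\boldsymbol\zeta].
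\]
The eigenvalues of $\partial^2_{\vg}\Gamma$ are $\Gamma''$ and, twice,
$\Gamma'/q<0$. So $W''$ is positive definite for $q<1$, positive semidefinite
for $q=1$ and indefinite for $q>1$. Comparison with (\ref{Phi1}) proves the
following.

\begin{result}
For every $\phi$, $c$ and $p_0$, (\ref{W1}) is an exact Coulomb-Mohr material
in the state space of \cite{Van}. Its hydrostatic pressure is $p_0(\nu)-p_t$.
The ideal equations are symmetric hyperbolic and locally well posed where
$\Phi<0$.
\end{result}

We can also decide the stability of the entropy (\ref{van}) when $\alpha>0$ is
independent of $\nu$. Then $p_3=p(\nu,\gamma)$ and $p_1-p_3=\rho\alpha q^2$.
The determinant of the $(\nu,q)$ block of $W''$ is
$\alpha\gamma(\partial_\nu p-\alpha\gamma q^2)$, and the two other eigenvalues
are $\rho\alpha$. The unstable states are thus those with
$p_1-p_3>\nu\partial_\nu p$. For $\partial_\nu p>0$ this is the Coulomb-Mohr
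condition only for the special compression law $p+p_t\propto\nu^{K-1}$.

\section{Exact Coulomb-Mohr materials with three labels}

One label allows only triaxial stresses. To obtain the whole pyramid let $N=3$,
with linearly independent gradients. Denote the eigenvalues of
$\mathbf B=\sum_r\vg^r\circ\vg^r$ by $q_1^2\ge q_2^2\ge q_3^2>0$, put
$x_i=\ln q_i$, and consider
\[
W=\nu\,w(x_1,x_2,x_3)+p_t
\]
with a symmetric function $w$. Subscripts on $w$ denote derivatives. By
(\ref{Pe}), $\bP_e$ is coaxial with $\mathbf B$ and has eigenvalues
$\nu w_i-p_t$.

We work in the principal frame and put
\[
\xi_i=a_ib_i,\qquad d_{ij}=\frac{w_i-w_j}{q_i^2-q_j^2},
\]
taking limits at equal eigenvalues. In the direction $\va\circ\vb$ the
variations of $\nu$, $x_i$ and $B_{ij}$ are $-\nu\sum\xi_i$, $-\xi_i$ and
$-(q_i^2a_ib_j+q_j^2a_jb_i)$. An off-diagonal element of $\bP_e$ varies by
$\nu d_{ij}$ times the variation of $B_{ij}$. So (\ref{Q}) reads
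\be
\frac Q\nu=\sum_{i,j}(w_{ij}+w_i)\xi_i\xi_j
+\sum_{i<j}d_{ij}(a_ib_j+a_jb_i)(q_i^2a_ib_j+q_j^2a_jb_i).
\label{Q3}
\ee
Introduce
\[
A_i=w_{ii}+w_i,\qquad C^\pm_{ij}=w_{ij}+\frac{w_iq_i\mp w_jq_j}{q_i\mp q_j},
\]
and suppose that $A_i>0$ and $d_{ij}>0$. Completing squares,
\begin{multline}
\frac Q\nu=\Bigl(\sum_i\sqrt{A_i}\,\xi_i\Bigr)^2
+2\sum_{i<j}\bigl(C^\pm_{ij}-\sqrt{A_iA_j}\bigr)\xi_i\xi_j\\
+\sum_{i<j}d_{ij}\bigl(q_i|a_ib_j|-q_j|a_jb_i|\bigr)^2,
\label{sq}
\end{multline}
where the sign $\pm$ is that of $\xi_i\xi_j$. Define the \emph{band modes} by
\be
a_2=b_2=0,\qquad \sqrt{A_1}\,\xi_1+\sqrt{A_3}\,\xi_3=0,\qquad
\tan^2\theta:=\frac{b_3^2}{b_1^2}=\frac{q_3}{q_1}\sqrt{\frac{A_1}{A_3}} .
\label{band}
\ee
All squares in (\ref{sq}) vanish on these modes. We draw three conclusions.

(a) If $C^-_{ij}\le\sqrt{A_iA_j}\le C^+_{ij}$ for all pairs, then $Q\ge0$. If
the three left inequalities are strict, then $Q>0$ for nonzero $\va,\vb$.
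Indeed, $Q=0$ would exclude $\xi_i$ of opposite signs, so the first square
would force all $\xi_i=0$. But then the last sum is positive.

(b) If $C^-_{13}>\sqrt{A_1A_3}$, then $Q<0$ on the band modes.

(c) If $C^-_{13}=\sqrt{A_1A_3}$ and the other five inequalities in (a) are
strict, then $Q$ vanishes exactly on the band modes. Indeed, $Q=0$ requires
$\xi_1\xi_2=\xi_2\xi_3=0$, hence $\xi_2=0$ by the first square. As in (a),
$\xi_1\xi_3\ne0$. The last sum then gives the rest of (\ref{band}).

First we apply this to the power law
\be
w^0=\frac1m\,(q_1^m+q_2^m+q_3^m),\qquad m>0 .
\label{w0}
\ee
Write $M=m+1$ and $u_{ij}=(x_i-x_j)/2$. Then $d_{ij}>0$, $A_i=Mq_i^m$ and
\[
C^+_{ij}=(q_iq_j)^{m/2}\,\frac{\sinh Mu_{ij}}{\sinh u_{ij}},\qquad
C^-_{ij}=(q_iq_j)^{m/2}\,\frac{\cosh Mu_{ij}}{\cosh u_{ij}} .
\]
Both quotients increase strictly with $u_{ij}\ge0$, and the first starts from
$M$. By (a) and (b), a state is unstable if and only if
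$\cosh Mu_{13}>M\cosh u_{13}$.

Moreover $\Phi=\nu(q_1^m-Kq_3^m)$, so $\Phi>0$ if and only if
$u_{13}>u:=\ln K/(2m)$. Put
\be
R:=\frac{\cosh Mu}{\cosh u}=\frac1{\cos\phi}+\tan\phi\,\tanh\frac{\ln K}{2m}.
\label{R}
\ee
As $m$ increases from zero, $R$ decreases from $\sqrt K>1$, while $M$ increases
from $1$ without bound. There is thus a unique $m_0=m_0(\phi)$ with $R=M$, and
$R<M$ for $m>m_0$. For $m=m_0$ the two thresholds coincide. Hence
\emph{(\ref{w0}) with $m=m_0$ is an exact Coulomb-Mohr material}, on all states
with independent gradients. It attains every stress inside the pyramid. On the
open faces, where $\Phi=0$ and the $p_i$ are distinct, (c) applies.

This material is soft, since it fails at the logarithmic strain
$x_1-x_3=\ln K/m_0$. We now construct one for every $m>m_0$, by softening
(\ref{w0}) near the faces. Put
\[
S=K^{1/2}+K^{-1/2},\qquad \Delta=MS+2R,\qquad k=\frac{M^2-R^2}{\Delta}>0 .
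\]
By (\ref{R}), $R>S/2>1$. Therefore $(M-R^2)S<2mR$, which is equivalent to
$kS<m$. We can thus fix $0<\tau_0<1$ with
\be
k(1+K)(1+\tau_0)<m\sqrt K .
\label{tau0}
\ee
Fix also a smooth function $\chi$ such that
\[
\chi=\frac{\tau^2}2-\frac{\tau^3}6\ \ (\tau\le0),\qquad
\chi''\le1-\tau\ \ (0\le\tau\le1),\qquad \chi=0\ \ (\tau\ge1).
\]
To obtain one, start from $\chi''=1-\tau$ and cut it off to zero on a short
interval $[\eta,2\eta]$. The moments $\int_0^1\chi''$ and $\int_0^1\tau\chi''$
are then $O(\eta)$. Cancel them with two bumps of height $O(\eta)$ in
$[1/4,1/2]$, and integrate twice from $0$.

With a small $\varepsilon>0$ let
\[
\ell=2u-(x_1-x_3),\qquad \omega=\varepsilon(x_1-x_2)(x_2-x_3),\qquad
\tau=\ell/\omega,
\]
and define
\be
w=w^0-k\,(q_1q_3)^{m/2}\,\psi,\qquad \psi=\omega^2\chi(\tau),
\label{w}
\ee
on the open set of states with $\ell>-\min(\tau_0\omega,u)$. Here $\psi=0$ when
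$\ell\ge\omega$. In particular $\psi$ vanishes near every state of this set
with a multiple eigenvalue, so $W$ is smooth. Where $\ell\ge\omega$ we have
$\Phi<0$ and, by (a), $Q>0$. It remains to examine the \emph{layer}
$-\tau_0<\tau<1$.

Since $w$ is homogeneous in the $q_i$, we may take $q_1q_3=1$. Then $x$ is
bounded in the layer. The constants below depend only on $K$, $m$ and $\chi$.
With $(\ell_1,\ell_2,\ell_3)=(-1,0,1)$ we have
\begin{align*}
\psi_i&=\omega\chi'\ell_i+\omega(2\chi-\tau\chi')\omega_i,\\
\psi_{ij}&=\chi''\ell_i\ell_j+(\chi'-\tau\chi'')(\ell_i\omega_j+\omega_i\ell_j)\\
&\quad+(2\chi-2\tau\chi'+\tau^2\chi'')\omega_i\omega_j
+\omega(2\chi-\tau\chi')\omega_{ij}.
\end{align*}
Here $\chi=O(\tau^2)$ and $\chi'=O(|\tau|)$, while $\omega$ and its derivatives
are $O(\varepsilon)$. Also $|\ell|=O(\varepsilon|\tau|\,|x_i-x_j|)$ for every
pair $i\neq j$. It follows that
\be
\begin{aligned}
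w_i&=w^0_i-k\omega\chi'\ell_i+O(\varepsilon|\ell|),\\
w_{ij}&=w^0_{ij}-k\chi''\ell_i\ell_j+O(\varepsilon|\tau|),\qquad
d_{ij}=d^0_{ij}+O(\varepsilon|\tau|).
\end{aligned}
\label{est}
\ee

For small $\varepsilon$ we have $d_{ij}>0$, so $w_1>w_2>w_3$ and
\[
\frac\Phi\nu=w_1-Kw_3
=-\ell\Bigl[m\sqrt K-k(1+K)\frac{\chi'(\tau)}{\tau}+O(\varepsilon)\Bigr].
\]
In the layer $\chi'(\tau)/\tau\le1+\tau_0$. By (\ref{tau0}) the bracket is
positive for small $\varepsilon$, so $\Phi$ has the sign of $-\tau$.

On the face $\tau=0$ the errors in (\ref{est}) vanish, and $w_1=\sqrt K$,
$w_3=1/\sqrt K$. The choice of $k$ gives
\be
A_1=M\sqrt K-k=\frac{(M\sqrt K+R)^2}{\Delta},\qquad
A_3=\frac M{\sqrt K}-k=\frac{(M/\sqrt K+R)^2}{\Delta},
\label{A}
\ee
and
\[
C^-_{13}=R+k=\sqrt{A_1A_3}<M+k\le C^+_{13}.
\]
For $i=1,3$ we have $A_iA_2=w_iw_2\,M(M-k/w_i)$ and
$Mk/w_i\le Mk\sqrt K<M^2-R^2$. Therefore
\[
C^-_{i2}\le R\sqrt{w_iw_2}<\sqrt{A_iA_2}<M\sqrt{w_iw_2}\le C^+_{i2}.
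\]
So (a) and (c) apply: on the face $Q\ge0$, and $Q$ vanishes exactly on the band
modes.

For a general point $x$ of the layer, let $x_*=2u\,x/(x_1-x_3)$. This point
lies on the face, at distance $O(|\ell|)$ from $x$. For unit vectors $\va,\vb$
let $Q_*$ be the expression (\ref{Q3}) for $w^0$ at $x_*$. By (\ref{est}) and
the smoothness of $w^0$,
\be
\frac Q\nu=Q_*-k\chi''(\tau)(\xi_1-\xi_3)^2+O(\varepsilon|\tau|).
\label{layer}
\ee
Since $R<M$, (a) and compactness give $Q_*\ge c_0>0$ on the closed face. The
result for $\tau=0$ says that $Q_*\ge k(\xi_1-\xi_3)^2$, with equality on the
band modes of $x_*$.

For $0<\tau<1$ we have $\chi''\le1-\tau$, so the first two terms of
(\ref{layer}) add up to at least $\tau Q_*\ge c_0\tau$. For $\tau<0$ we have
$\chi''=1-\tau$, and on the band modes of $x_*$ they add up to
$\tau Q_*\le-c_0|\tau|$. If $\varepsilon$ is small enough, the error changes
neither sign. Thus $Q>0$ where $\Phi<0$, and the state is unstable where
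$\Phi>0$.

Every stress inside the pyramid is attained. To see this, consider the map
$x\mapsto(w_1,w_2,w_3)/\sum w_i$ on the triangle $x_1\ge x_2\ge x_3$,
$\ell\ge0$, $x_1+x_3=0$. It extends continuously to the corners, because
$w_i-w_i^0=O(|\ell|)$. On the boundary it agrees with the corresponding map for
$w^0$, which is a homeomorphism onto the triangle of ordered, normalized
stresses satisfying (\ref{CM}). By Brouwer's theorem its image contains that
triangle. Homogeneity and objectivity supply the magnitude and the orientation
of the stress.

Finally, (\ref{band}) and (\ref{A}) give the angle between the band normal and
$\ve_1$:
\be
\tan^2\theta=K^{1-1/m}\;\frac{M+R/\sqrt K}{M+R\sqrt K}.
\label{angle}
\ee
This holds also for $m=m_0$, where $k=0$ and it reduces to $K^{1/2-1/m_0}$. The
right side is continuous in $m$, is less than $K$, and tends to $K$ as
$m\to\infty$. At $m=2$ the quantity $R$ increases with $\phi$ and equals $3$ at
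$\phi=60^\circ$. So for $\phi\le60^\circ$ we have $m_0\le2$, and
(\ref{angle}) starts from an angle of at most $45^\circ$.

\begin{result}
For every $\phi$, $c$ and $m\ge m_0(\phi)$ there is a smooth exact
Coulomb-Mohr material with three labels, given by (\ref{w0}) for $m=m_0$ and by
(\ref{w}) for $m>m_0$. It attains every stress with $\Phi<0$, and there $Q>0$.
On the open faces of the pyramid it fails at the strain $\ln K/m$, exactly on
the two planes with the angle (\ref{angle}). As $m\to\infty$ this strain tends
to zero and the angle tends to Coulomb's. For $\phi\le60^\circ$ every angle
$45^\circ\le\theta<45^\circ+\phi/2$ occurs.
\end{result}

Several ingredients come from earlier work. The derivation of Result 1 is of
the Coleman-Noll type and follows the treatment of gradient dependence by
Gurtin \cite{Gur} and by Dunn and Serrin \cite{DS}. Recent applications of
Liu's procedure \cite{GOR,SV,MSV} deal with Korteweg and related fluids rather
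than with failure criteria. It is known from plasticity that stress dependent
terms can cause localization while the material is still hardening
\cite{HH,RR}. Result 2 shows that in the present class this always happens
before an envelope is reached, whatever the energy or the material symmetry.

The interpretation of yield as an instability of the potential belongs to Jiang
and Liu \cite{JL} and to V\'an \cite{Van}. With three independent labels our
ideal equations are those of hyperelasticity, and (\ref{w0}) is a power law of
Ogden's type \cite{Ogd}. For $m=2$ it is the Blatz-Ko energy, and our threshold
reduces to the stretch ratio $2+\sqrt3$ of Knowles and Sternberg \cite{KS}.
Formula (\ref{sq}) is a version of the copositivity test of Simpson and Spector
\cite{SS}. What is new here is the exact criterion for arbitrary $\phi$, the
obstruction in Result 2, and the range of band angles up to Coulomb's.

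Finally we note the limits of these results. The energies (\ref{W1}) and
(\ref{w0}) are in closed form and reach well beyond failure. The stiffer
energies (\ref{w}) are an existence construction: they are defined only
slightly beyond the open faces, and not on the edges of the pyramid.
Instability refers throughout to the linearized ideal equations, and the flow
after failure is not described. The Goodman-Cowin pressure contains second
derivatives of $\nu$ and lies outside the class considered. Whether these
energies fit real granular materials is a question for experiment.

\end{document}
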